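\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\title{\bf A short proof of weak existence for McKean--Vlasov
stochastic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Mishura and Veretennikov on weak
existence for McKean--Vlasov equations with Borel coefficients of linear
growth and a non-degenerate, possibly rectangular, diffusion matrix. The
coefficients are neither smoothed nor truncated. They are evaluated at a
slightly earlier position of the process, which makes the approximations
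explicit, and Lusin's theorem gives the passage to the limit. The one
estimate of Krylov that is needed is proved in the Appendix.
\end{abstract}

\section{Introduction}

This paper deals with the McKean--Vlasov equation in $\R^d$
\begin{equation}\label{eq}
dX_t=B[t,X_t,\mu_t]\,dt+\Sigma[t,X_t,\mu_t]\,dW_t,\quad t\ge0,
\qquad X_0=x_0,
\end{equation}
in which the law $\mu_t$ of $X_t$ enters through kernels,
\begin{equation}\label{kernels}
B[t,x,\mu]=\int b(t,x,y)\,\mu(dy),\qquad
\Sigma[t,x,\mu]=\int\sigma(t,x,y)\,\mu(dy).
\end{equation}
The kernels $b$ and $\sigma$ are Borel, with values in $\R^d$ and
$\R^{d\times d_1}$, and the $d_1$-dimensional Wiener process $W$ is
independent of $x_0$. The equation describes a typical particle in a large
system with mean field interaction. It goes back to Kac and McKean; see
\cite{Sz} for an introduction and \cite{Funaki} for existence with
continuous coefficients.

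For It\^o's equations, Krylov showed that non-degeneracy of the diffusion
can replace continuity of the coefficients \cite[Section 2.6]{Kr80}.
Mishura and Veretennikov \cite[Theorem 1]{MV} extended this to
\eqref{eq}--\eqref{kernels}. They mollify the kernels and solve the smooth
equations by iteration. They then pass to the limit twice, first for bounded
coefficients and then, with stopping times and a localized Krylov bound, for
growing ones. Mollification may destroy non-degeneracy, as
$\sigma=\operatorname{sign}x$ shows. So they work with the square root of
$\Sigma\Sigma^*$ and reconstruct the Wiener process at the end. Later
extensions to Lyapunov conditions \cite{MS}, common noise \cite{HSS} and
partly degenerate equations \cite{PRV} also approximate the coefficients by
regular ones. The work closest to ours is that of Zhang \cite{Zhang}, who
uses Euler's scheme. This requires an additional, discretized form of Krylov's
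estimate as well as localization, and the kernels are assumed continuous
in time.

Our aim is a proof that needs none of these devices. We evaluate the given
coefficients at time $t$ at the position, and the law, which the process had
at time $t-1/n$. The resulting equation is solved by successive integration,
and it keeps the growth and non-degeneracy conditions. The point is that the
delayed process, unlike the step process in Euler's scheme, is a time shift
of a non-degenerate It\^o process. Hence the ordinary Krylov bound applies to
it: it spends little time in sets of small measure. By Lusin's theorem the
kernels are continuous outside such a set, and this suffices for the limit.

The ingredients are known. Delayed approximations are due to Tonelli and
Carath\'eodory for ordinary differential equations; see \cite{BM} for
It\^o's equations and, for example, \cite{WXT} for McKean--Vlasov equations
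with regular coefficients. The use of Lusin's theorem to compose a Borel
function with a convergent sequence is standard, cf.\
\cite[Section 9.9]{Bog}. Skorokhod's method and Krylov's bound for a pair of
independent copies are used as in \cite{MV}. The limit is identified through
joint quadratic variations, as in \cite{BO,HS}. What we have not found in the
literature is the use of the delay to handle measurable coefficients.

Section \ref{sec:we} contains the theorem and its proof. The uniqueness
theorems of \cite{MV} are separate results and are not considered here. The
Appendix states Krylov's bound and, to make the paper self-contained, derives
it from Brenier's theorem. We write $\|\cdot\|$ for the Hilbert--Schmidt
norm, ${}^*$ for transposition, $I$ for a unit matrix, and $|G|$ for the
Lebesgue measure of a set $G$. Constants $C_T$ may change from line to line
but never depend on $n$.

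\section{Weak existence}\label{sec:we}

\subsection{Main results}

\begin{definition}
A weak solution of \eqref{eq} consists of a filtered probability space, a
$d_1$-dimensional Wiener process $W$ with respect to its filtration, and a
continuous adapted process $X$, such that $X_0$ has the law of $x_0$ and,
almost surely,
\[
X_t=X_0+\int_0^tB[s,X_s,\mu_s]\,ds+\int_0^t\Sigma[s,X_s,\mu_s]\,dW_s,
\quad t\ge0,
\]
where $\mu_s$ is the law of $X_s$.
\end{definition}

\begin{theorem}\label{thm}
Let $\E|x_0|^p<\infty$ for some $p>2$. Assume that there are $C,\nu>0$ such
that, for all $t,x,y$ and all probability measures $\mu$,
\begin{itemize}
\item[$(i)$] $|b(t,x,y)|+\|\sigma(t,x,y)\|\le C(1+|x|)$,
\item[$(ii)$] $\Sigma[t,x,\mu]\,\Sigma^*[t,x,\mu]\ge\nu I$.
\end{itemize}
Then \eqref{eq}--\eqref{kernels} has a weak solution on $[0,\infty)$.
\end{theorem}

\begin{remark}
The case $p=4$ is \cite[Theorem 1]{MV}. That any $p>2$ should suffice was
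suggested there; see also \cite{Zhang,PRV}.
\end{remark}

For a continuous process $Y$ in $\R^d$, defined on $(\Omega,\mathcal F,\PP)$,
put
\[
U^Y(t,\omega,\omega')=\bigl(t,Y_t(\omega),Y_t(\omega')\bigr)\in\R^{1+2d}
\]
and
\begin{equation}\label{BY}
B^Y_t(\omega)=\int b\bigl(U^Y(t,\omega,\omega')\bigr)\,\PP(d\omega'),\qquad
\Sigma^Y_t(\omega)=\int\sigma\bigl(U^Y(t,\omega,\omega')\bigr)\,\PP(d\omega').
\end{equation}
These are the coefficients \eqref{kernels} evaluated at $Y_t$ and its law.
By Fubini's theorem, $\E\,b(t,x,Y_t)$ and $\E\,\sigma(t,x,Y_t)$ are Borel in
$(t,x)$, so $B^Y$ and $\Sigma^Y$ are progressively measurable when $Y$ is
adapted. Conditions $(i)$ and $(ii)$ give
\begin{equation}\label{bounds}
|B^Y_t|+\|\Sigma^Y_t\|\le C(1+|Y_t|),\qquad
\Sigma^Y_t(\Sigma^Y_t)^*\ge\nu I.
\end{equation}
Given $T>0$, let $m$ be the finite measure $dt\otimes\PP\otimes\PP$ on
$[0,T]\times\Omega\times\Omega$.

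The approximations are described in the following proposition. In it, and
afterwards, $U^n,B^n,\Sigma^n$ stand for $U^Y,B^Y,\Sigma^Y$ with $Y=Y^n$.

\begin{proposition}\label{prop}
Under the assumptions of Theorem \ref{thm}, take any probability space
carrying $x_0$ and an independent Wiener process $W$. For each $n\ge1$ there
is a continuous adapted process $X^n$ such that
\begin{equation}\label{scheme}
X^n_t=x_0+\int_0^tB^n_s\,ds+\int_0^t\Sigma^n_s\,dW_s,\qquad
Y^n_t=X^n_{(t-1/n)^+}.
\end{equation}
For all $T>0$, all $s,t\in[0,T]$ and all open $G\subset\R^{1+2d}$,
\begin{gather}
\E\sup_{r\le T}|X^n_r|^p\le C_T,\qquad
\E|X^n_t-X^n_s|^p\le C_T|t-s|^{p/2},\label{moments}\\
m(U^n\in G)\le\frac1n+C_T|G|^{1/(2d+1)}.\label{small}
\end{gather}
\end{proposition}

\subsection{Proof of Proposition \ref{prop}}

{\bf 1.} Start with $X^n_0=x_0$. If $X^n$ is known on $[0,j/n]$, then $Y^n$,
$B^n$ and $\Sigma^n$ are known on $[0,(j+1)/n]$, and the integrals in
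\eqref{scheme} define $X^n$ on that interval. This constructs $X^n$ on
$[0,\infty)$.

By \eqref{bounds} and the H\"older and Burkholder--Davis--Gundy inequalities,
\begin{equation}\label{bdg}
\E\sup_{s\le r\le t}|X^n_r-X^n_s|^p\le
C_T(t-s)^{p/2-1}\int_s^t\bigl(1+\E|Y^n_r|^p\bigr)\,dr,\qquad s\le t\le T.
\end{equation}
Taking $s=0$, we see that $u(t)=\E\sup_{r\le t}|X^n_r|^p$ satisfies
\[
u(t)\le C_T+C_T\int_0^tu\bigl((r-1/n)^+\bigr)\,dr .
\]
So $u$ is finite, by induction over the intervals of length $1/n$. Since $u$
is non-decreasing, Gronwall's lemma gives the first bound in
\eqref{moments}. The second then follows from \eqref{bdg}.

\medskip\noindent
{\bf 2.} On $(\Omega\times\Omega,\PP\otimes\PP)$ the pair
$Z_t=(X^n_t(\omega),X^n_t(\omega'))$ is an It\^o process in $\R^{2d}$, driven
by the Wiener process $(W(\omega),W(\omega'))$. Its drift is
$(B^n_t(\omega),B^n_t(\omega'))$, and its diffusion matrix is block diagonal
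with blocks $\Sigma^n_t(\omega)$ and $\Sigma^n_t(\omega')$. By
\eqref{bounds} and \eqref{moments}, Krylov's bound (Lemma \ref{kry} in the
Appendix) applies to $Z$ with a constant independent of $n$.

The times $t<1/n$ have $m$-measure at most $1/n$, and for $t\ge1/n$ we have
$U^n=(t,Z_{t-1/n})$. Let $G'$ be the set $G$ shifted by $-1/n$ in time, so
that $|G'|=|G|$. Then
\[
m(U^n\in G)\le\frac1n+\int_0^T(\PP\otimes\PP)\bigl((s,Z_s)\in G'\bigr)\,ds
\le\frac1n+C_T|G|^{1/(2d+1)}.
\]
Proposition \ref{prop} is proved.

\subsection{Proof of Theorem \ref{thm}}

{\bf 1.} Since $p/2>1$, the bounds \eqref{moments} and Kolmogorov's criterion
show that the laws of $(X^n,W)$ are tight in $C([0,\infty);\R^{d+d_1})$.
Pass to a weakly convergent subsequence. By Skorokhod's representation
theorem, some probability space carries pairs with these laws, denoted by
$(X^n,W^n)$, which converge almost surely and locally uniformly to a pair
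$(X,W)$. Define $Y^n,U^n,B^n,\Sigma^n$ and $m$ on this space as before. Then
$Y^n\to X$ in the same sense, and $X_0$ has the law of $x_0$. The bounds
\eqref{moments} and \eqref{small} involve only the law of $X^n$, so they
remain valid.

\medskip\noindent
{\bf 2.} We show that the coefficients converge: for every $T>0$,
\begin{equation}\label{conv}
\E\int_0^T\bigl(|B^n_t-B^X_t|^2+\|\Sigma^n_t-\Sigma^X_t\|^2\bigr)\,dt\to0 .
\end{equation}
Let $U=U^X$ and $f=(b,\sigma)$, extended by zero to $t<0$. Fix $\delta>0$. By
Lusin's theorem there is an open set $G\subset\R^{1+2d}$ with $|G|<\delta$
such that the restriction of $f$ to the complement of $G$ is continuous.
Since $U^n\to U$ $m$-almost everywhere,
\[
|f(U^n)-f(U)|\,\mathbf 1(U^n\notin G,\ U\notin G)\to0
\qquad m\text{-almost everywhere.}
\]
As $G$ is open, Fatou's lemma gives
$m(U\in G)\le\liminf_n m(U^n\in G)$. Hence, by \eqref{small}, for every
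$\varepsilon>0$,
\[
\limsup_n m\bigl(|f(U^n)-f(U)|>\varepsilon\bigr)
\le2\limsup_n m(U^n\in G)\le2C_T\,\delta^{1/(2d+1)} .
\]
Since $\delta$ is arbitrary, $f(U^n)\to f(U)$ in measure. By $(i)$ and
\eqref{moments}, the sequence $f(U^n)$ is bounded in $L^p(m)$ with $p>2$, so
it converges in $L^2(m)$. Now \eqref{conv} follows from \eqref{BY} and
Jensen's inequality in $\omega'$.

\medskip\noindent
{\bf 3.} It remains to identify the limit. Put
\[
N^n_t=\begin{pmatrix}X^n_t-X^n_0-\int_0^tB^n_s\,ds\\ W^n_t\end{pmatrix},
\qquad
\Theta^n_t=\begin{pmatrix}\Sigma^n_t\\ I\end{pmatrix},
\]
and define $N$ and $\Theta$ in the same way from $X,W,B^X,\Sigma^X$. Let
$L^n_t$ be one of the entries of
\[
N^n_t\qquad\text{or}\qquad
N^n_t(N^n_t)^*-\int_0^t\Theta^n_s(\Theta^n_s)^*\,ds,
\]
and let $L_t$ be the corresponding entry built from $N$ and $\Theta$.

On the original space, \eqref{scheme} says that $N^n=\int\Theta^n\,dW$, so
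there $L^n$ is a martingale. On both spaces $L^n_t$ is the same Borel
function of the path of the pair. Therefore
\begin{equation}\label{mart}
\E\bigl[(L^n_t-L^n_s)\,g(X^n,W^n)\bigr]=0
\end{equation}
for $s\le t$ and every bounded continuous function $g$ of the path on
$[0,s]$. The variables $(X^n_t,W^n_t)$ converge almost surely and are bounded
in $L^p$, so they converge in $L^2$. Together with \eqref{conv}, this gives
$N^n_t\to N_t$ in $L^2(\Omega)$ and $\Theta^n\to\Theta$ in
$L^2([0,t]\times\Omega)$. Thus $L^n_t\to L_t$ in $L^1(\Omega)$ for each $t$,
and \eqref{mart} passes to the limit. So $L$ is a martingale in the
filtration generated by $(X,W)$ and, being continuous, also in its usual
augmentation $(\mathcal F_t)$.

We have shown that $N$ is a continuous $(\mathcal F_t)$-martingale with
$\langle N\rangle_t=\int_0^t\Theta_s\Theta_s^*\,ds$. In particular
$\langle W\rangle_t=tI$, so $W$ is an $(\mathcal F_t)$-Wiener process by
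L\'evy's theorem. The $d\times(d+d_1)$ matrix $H_s=(I,\,-\Sigma^X_s)$
satisfies $H_s\Theta_s=0$. Hence the continuous local martingale
\[
\int_0^tH_s\,dN_s=X_t-X_0-\int_0^tB^X_s\,ds-\int_0^t\Sigma^X_s\,dW_s
\]
has quadratic variation $\int_0^tH_s\Theta_s\Theta_s^*H_s^*\,ds=0$, and so it
vanishes. By the definition of $B^X$ and $\Sigma^X$, this is equation
\eqref{eq} with $\mu_t$ the law of $X_t$. Theorem \ref{thm} is proved.

\section{Appendix}

The lemma below is a special case of Krylov's estimate
\cite[Lemma 5.1]{Kr86}; see also \cite[Lemma 4.1]{Kr20}. A reader who takes
that estimate for granted can skip the proof.

\begin{lemma}[Krylov]\label{kry}
Let $Z_t=Z_0+\int_0^t\beta_s\,ds+\int_0^t\alpha_s\,dw_s$ be an It\^o process
in $\R^k$, where $w$ is a Wiener process of any finite dimension. Suppose
that
\[
\alpha_t\alpha_t^*\ge\nu I,\qquad
\E|Z_0|^2+\E\int_0^T\bigl(|\beta_t|^2+\|\alpha_t\|^2\bigr)\,dt\le K .
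\]
Then, for every open $G\subset\R^{1+k}$,
\[
\int_0^T\PP\bigl((t,Z_t)\in G\bigr)\,dt\le(\Lambda/\nu)^{k/(k+1)}\,|G|^{1/(k+1)},
\qquad \Lambda=(1+2\sqrt T)\sqrt K .
\]
\end{lemma}

We use two textbook facts. Let $\rho$ be a positive probability density on
$\R^k$ with a finite second moment, and let $Q=[-\frac12,\frac12]^k$.
\begin{itemize}
\item There is a convex function $\varphi$ on $\R^k$ whose gradient maps
$\rho\,dx$ to Lebesgue measure on $Q$ (Brenier), and its Aleksandrov Hessian
satisfies $\det D^2\varphi=\rho$ almost everywhere (McCann). See
\cite[Theorems 2.12 and 4.8]{Vil}.
\item The distributional Laplacian of a convex function $\varphi$ is a
non-negative measure whose absolutely continuous part has density
$\operatorname{tr}D^2\varphi$. See \cite[Sections 6.3 and 6.4]{EG}.
\end{itemize}
Since $\nabla\varphi\in Q$ almost everywhere, these facts and the
arithmetic--geometric mean inequality give
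\begin{equation}\label{amgm}
|\nabla\varphi|\le k/2,\qquad
\Delta\varphi\ge k\rho^{1/k}\,dx\quad\text{as measures.}
\end{equation}
This use of Brenier's map is borrowed from the transport proofs of the
Sobolev inequality \cite{CNV} and of compensated integrability \cite{Serre}.

\begin{proof}[Proof of Lemma \ref{kry}]
{\bf 1.} Let $\eta$ be the centred Gaussian density with covariance
$\varepsilon I$. The densities $\rho_t(x)=\E\,\eta(x-Z_t)$ are positive, have
finite second moments, and are continuous in $t$. Let $\varphi_t$ be a convex
function associated with $\rho_t$ as above, and let $\widehat\varphi_t$ be
its Legendre transform. We have
\[
x\cdot y\le\varphi_t(x)+\widehat\varphi_t(y),\qquad
\text{with equality for }y=\nabla\varphi_t(x).
\]
The case of equality shows that $\widehat\varphi_t$ is integrable on $Q$. Add
a constant to $\varphi_t$ so that $\int_Q\widehat\varphi_t\,dy=0$. Then
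$\int\widehat\varphi_s(\nabla\varphi_t)\rho_t\,dx=0$ for all $s,t$, and hence
\begin{equation}\label{F}
F(t):=\int\varphi_t\rho_t\,dx=\int(x\cdot\nabla\varphi_t)\rho_t\,dx
\le\int\varphi_s\rho_t\,dx\qquad\text{for all }s,t .
\end{equation}

\noindent
{\bf 2.} The function $\psi_t=\varphi_t*\eta$ is smooth and convex. By
\eqref{amgm}, $|\nabla\psi_t|\le k/2$, and for all $t,u$,
\[
\E\,\psi_t(Z_u)=\int\varphi_t\rho_u\,dx,\qquad
\E\,\Delta\psi_t(Z_u)\ge k\int\rho_t^{1/k}\rho_u\,dx .
\]
Convexity gives
$\operatorname{tr}(\alpha\alpha^*D^2\psi_t)\ge\nu\Delta\psi_t$. So, for
$s<t$, inequality \eqref{F} and It\^o's formula for the fixed function
$\psi_t$ yield
\[
F(t)-F(s)\ge\E\bigl[\psi_t(Z_t)-\psi_t(Z_s)\bigr]
\ge\frac k2\int_s^t\Bigl(\nu\int\rho_t^{1/k}\rho_u\,dx-\E|\beta_u|\Bigr)du .
\]
On the other hand, again by \eqref{F},
\[
F(T)-F(0)\le\E\bigl[\psi_0(Z_T)-\psi_0(Z_0)\bigr]\le\frac k2\,\E|Z_T-Z_0| .
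\]
Sum the first inequality over a partition of $[0,T]$ and let the mesh tend to
zero. Fatou's lemma and the continuity of $\rho_t$ in $t$ give
\[
\nu\int_0^T\!\!\int\rho_u^{1+1/k}\,dx\,du
\le\E|Z_T-Z_0|+\E\int_0^T|\beta_u|\,du\le\Lambda .
\]

\noindent
{\bf 3.} By H\"older's inequality,
\[
\int_0^T\E\bigl(\mathbf 1_G(t,\cdot)*\eta\bigr)(Z_t)\,dt
=\int_0^T\!\!\int\mathbf 1_G(t,x)\rho_t(x)\,dx\,dt
\le(\Lambda/\nu)^{k/(k+1)}|G|^{1/(k+1)} .
\]
Since $G$ is open, $(\mathbf 1_G(t,\cdot)*\eta)(x)\to1$ as $\varepsilon\to0$
for every $(t,x)\in G$. Fatou's lemma finishes the proof.
\end{proof}

\end{document}
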